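\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Singular complete intersections over finite fields]
{Arithmetic $\mathcal D$-modules, Betti Numbers and Number of Points of Singular Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

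\begin{abstract}
We sharpen the inequality of Ghorpade and Lachaud for the number of points of a singular complete intersection over a finite field. The new constants depend only on the multidegree and on the codimension of the singular locus. When the equations have the same degree $\delta$, and in particular for hypersurfaces, we obtain a bound which holds over every finite field and whose constant is optimal up to a factor $1+O(1/\delta)$. The proof rests on an inequality which shows that the Betti numbers in different degrees cannot all be large. It is obtained by counting sections of arithmetic $\mathcal D$-modules along a flag of linear subspaces.
\end{abstract}

\maketitle

\section*{Introduction}

This paper has two aims. The first is to estimate the number of points of a singular complete intersection with a constant that is nearly optimal, uniformly in the field and in the dimension.

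Throughout, $X$ is a complete intersection in $\PP^N$ over the field $k=\mathbb F_q$ of characteristic $p$. It has dimension $n$, codimension $r$ and multidegree $(d_1,\dots,d_r)$, with all $d_l\ge2$. We put $d=d_1\cdots d_r$ and $\delta=\max d_l$. We fix an integer $s$ with $\dim\sing X\le s\le n-2$ and put $m=n-s-1$, so that $X$ is regular in codimension $m\ge1$. Let
$$\Delta(X)=|X(k)|-\pi_n,\qquad \pi_n=q^n+\dots+q+1,$$
and let $b'_j$ be the primitive middle Betti number of a nonsingular complete intersection of dimension $j$ and of the same multidegree. The main theorem of Ghorpade and Lachaud \cite[Thm.~6.1]{GL} is the inequality
\begin{equation}\label{GL}
|\Delta(X)|\le b'_m\,q^{n-m/2}+C\,q^{n-(m+1)/2}
\end{equation}
with $C\le 9\times2^r\times(r\delta+3)^{N+1}$. Set
$$B_m=d\binom{m+r-1}{m}(\delta-1)^m .$$
If the degrees $d_l$ are equal, we prove that \eqref{GL} holds for every $q$ with
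\begin{equation}\label{newC}
C=12B_m .
\end{equation}
In this case $(1-\frac{2}{\delta-1})B_m\le b'_m\le B_m$, so the second coefficient is of the size of the first. For any multidegree and every $q$, we prove that
\begin{equation}\label{oneterm}
|\Delta(X)|\le\Bigl(1+\frac{6}{\delta-1}\Bigr)B_m\,q^{n-m/2}.
\end{equation}
Cones show that the constant in \eqref{oneterm} cannot be smaller than $b'_m$. These inequalities, and finer ones for unequal degrees, form Theorem \ref{Main}. For a hypersurface of degree $d\ge3$ we obtain $C=5(d-1)^{m+1}$ and
\begin{equation}\label{hyp}
|\Delta(X)|\le(d+2)(d-1)^m\,q^{n-m/2}.
\end{equation}
Here $d+2$ cannot be replaced by any number smaller than $d-2$.

The second aim is the inequality between Betti numbers from which these estimates follow (Theorem \ref{Betti}). Its simplest case concerns a hypersurface. If $\mu_j$ is the dimension of the Lefschetz-primitive part of its $p$-adic intersection cohomology in degree $j$, then
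\begin{equation}\label{LYM}
\sum_{j=1}^{n-1}\frac{\mu_j}{(d-1)^j}\le d-1 .
\end{equation}
On a cone, a single term of this sum can be as large as $d-2$. Thus all the degrees together obey almost the same bound as one of them.

Let us recall the earlier work. For nonsingular $X$, inequality \eqref{GL} with $s=-1$ and $C=0$ is due to Deligne \cite{De1}. The exponent $n-m/2$ in the singular case was found by Hooley and Katz \cite{Ho}. Cafure, Matera and Privitelli \cite{CMP} obtained constants independent of $n$ for $m=1,2$. With $D=\sum(d_l-1)$, Matera, P\'erez and Privitelli \cite{MPP} proved that
$$|\Delta(X)|\le(b'_m+2\sqrt d+1)\,q^{n-m/2}\quad\text{if}\quad q>2(s+1)D^m(D+m+1)d .$$
In part of this range their secondary term is smaller than ours. However, their condition on $q$ is exponential in $m$, whereas for a hypersurface the problem is nontrivial as soon as $q>(d-1)^2$.

The best bounds valid for all $q$ that we know come from the work of Wan and Zhang \cite{WZ}, who estimate the Betti numbers one degree at a time. For a hypersurface, adding up such estimates gives a value of $C$ of the order of
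$$(d-1)^{m+2}\sum_{l=0}^{s}\Bigl(\frac{d-1}{\sqrt q}\Bigr)^l .$$
The analogous bound for exponential sums is worked out by Hase-Liu \cite{HL}. Our value of $C$ saves a factor of the order of $d$. It also removes the geometric series, which is large when $\sqrt q$ is close to $d-1$.

Inequality \eqref{LYM} is similar in form to Massey's relation $\sum(d-1)^i\lambda^i=(d-1)^{N+1}$ between the L\^e numbers of a complex form \cite{Ma}. That relation controls the whole Milnor fibre, and for the hypersurface itself it loses a factor of about $d$. Our proof borrows two ideas. One is Bernstein's method \cite{Bn} of bounding multiplicities by counting derivatives with poles of bounded order. The other is Green's comparison \cite{Gr} of a space of forms with its restriction to a general hyperplane. Since the method counts functions, it needs $p$-adic rather than $\ell$-adic cohomology.

Our results fall short of a complete answer in two respects. The secondary term in \eqref{GL} cannot always be deleted, and we do not determine its true size. Also, for unequal degrees and small $q$, we lose a factor of the order of $\min(m,r)$. Both points are discussed in Section \ref{Examples}.

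\section{Betti Numbers of Nonsingular Complete Intersections}\label{Numerics}

Let $t_l=d_l-1$, and let $h_j$ be the complete symmetric polynomial of degree $j$. With $b'_{-1}=0$, put
$$\beta_j=b'_j+b'_{j-1},\qquad \gamma_j=d\,h_j(t_1,\dots,t_r).$$
Hirzebruch's formula \cite{Hi} for the Betti numbers can be written as
$$\sum_{j\ge0} b'_jz^j=(1+z)^{-2}\Bigl(\sum_{j\ge0}\gamma_jz^j-1\Bigr).$$
Hence
\begin{equation}\label{beta}
\beta_j=d\,h_j(-1,t_1,\dots,t_r)-(-1)^j,\qquad \gamma_j=\beta_j+\beta_{j-1}\quad(j\ge1).
\end{equation}
If $r=1$, then $\beta_j=(d-1)^{j+1}$. We also need the nonincreasing sequence
$$\tau_j=\delta-1\quad\text{if } r=1,\qquad
\tau_j=\frac{j+r+1}{j+1}\,(\delta-1)\quad\text{if } r\ge2 .$$

\begin{lemma}\label{num}
Let $m\ge1$ and $\rho=\gamma_{m+1}/\gamma_m$.
\begin{enumerate}
\item[(i)] We have $b'_m\le\beta_m\le\gamma_m\le B_m$, and $\gamma_m=B_m$ if the degrees are equal. Moreover $\gamma_m-b'_m\le2\gamma_{m-1}\le2\gamma_m/(\delta-1)$.
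\item[(ii)] We have $d\tau_m^m\le B_m$ and $\tau_mB_{m-1}\le\frac98B_m$.
\item[(iii)] We have $\rho\ge\delta-1$, $d\rho^m\le\gamma_m$, and $\gamma_j\le\gamma_m\rho^{j-m}$ for $j\ge m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows from \eqref{beta} and from $\gamma_{j+1}\ge(\delta-1)\gamma_j$. Assertion (ii) is clear if $r=1$. If $r\ge2$, the convexity of $x\mapsto\log(1+(r-1)/x)$ gives
$$\binom{m+r-1}{m}=\prod_{l=1}^m\Bigl(1+\frac{r-1}{l}\Bigr)\ge\Bigl(1+\frac{2(r-1)}{m+1}\Bigr)^m\ge\Bigl(1+\frac r{m+1}\Bigr)^m,$$
and $\tau_mB_{m-1}/B_m\le m(m+3)/(m+1)^2\le9/8$. For (iii), note that $\gamma_0=d$ and that $(\gamma_j)$ is log-concave, being a convolution of geometric sequences.
\end{proof}

\section{Arithmetic $\mathcal D$-modules and Local Cohomology}\label{Dmod}

Let $\V$ be the ring of Witt vectors of $k$ and $K$ its field of fractions. The valuation is normalized by $v(p)=1$ and $|p|=1/p$. Weights are taken with respect to a fixed isomorphism $\bar K\simeq\mathbb C$.

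For a quasi-projective $k$-scheme $Y$, let $\Hol(Y)$ be the category of overholonomic modules with Frobenius structure on $Y$. It is the $p$-adic counterpart of the category of perverse sheaves, and we use the notation of the $\ell$-adic theory for the six operations. The constant object is $K_Y$, and $H^u(Y)=H^u(Y,K_Y)$. We use the following published results.

\medskip\noindent
(A) \emph{Formalism} \cite[\S1]{AC}, \cite{Ab}, \cite{CT}. Duality, the localization and Gysin sequences, and the trace formula hold. An object $\cF$ of $\Hol(Y)$ has finite length. We have $H^u(Y,\cF)=0$ if $|u|$ exceeds the dimension of the support of $\cF$, and also if $Y$ is affine and $u>0$. For a closed immersion $\iota$, the largest subobject of $\cF$ supported on the image of $\iota$ is $\iota_*\mathcal H^0\iota^!\cF$.

\medskip\noindent
(B) \emph{Weights} \cite[Main Theorem and \S4.3]{AC}. The functors $f_!$ and $f^*$ preserve mixed complexes of weight $\le w$, and duality exchanges weight $\le w$ with weight $\ge-w$. A mixed object of $\Hol(Y)$ has an increasing filtration with pure quotients of increasing weights. If $Y$ is projective and $\cF$ is pure of weight $w$, then $H^u(Y,\cF)$ is pure of weight $w+u$.

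\medskip\noindent
(C) \emph{Hard Lefschetz Theorem} \cite{Ca2}. If $\cF\in\Hol(\PP^N)$ is pure and $L$ is the hyperplane class, then $L^u:H^{-u}(\PP^N,\cF)\to H^u(\PP^N,\cF)(u)$ is bijective for $u\ge0$.

\medskip\noindent
(D) \emph{Sections} \cite[\S3]{Be1}, \cite{Be2}. Let $E$ be an affine space with coordinates $x_0,\dots,x_i$. Taking sections over the formal affine space over $\V$ is an exact functor $\cQ\mapsto Q$ from $\Hol(E)$ to finitely generated modules over Berthelot's ring $D^\dagger$. This ring contains the $x^\alpha$ and the divided powers $\partial^{[\alpha]}=\partial^\alpha/\alpha!$. It is the union of an increasing sequence of noetherian Banach $K$-algebras $D_l$. If $\iota$ is the inclusion of a linear subspace $y_1=\dots=y_c=0$, then $\iota^!\cQ$ is computed by the Koszul complex of $y_1,\dots,y_c$ on $Q$, placed in degrees $0,\dots,c$.

\medskip
All of this is compatible with finite extensions of $k$, that is, with finite unramified extensions of $K$.

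We now describe one module explicitly. Let $f_1,\dots,f_r\in S=\V[x_0,\dots,x_i]$ be forms of degrees $d_1,\dots,d_r$ whose reductions form a regular sequence, with zero scheme $Z\subset E$. Consider the graded local cohomology module
$$\Lambda=H^r_{(f)}(S)=S\Bigl[\frac1{f_1\cdots f_r}\Bigr]\Big/\sum_l S\Bigl[\frac{f_l}{f_1\cdots f_r}\Bigr],$$
and let $F_a\subset\Lambda$ be the annihilator of $(f)^{a+1}$. Then
\begin{equation}\label{gr}
F_a/F_{a-1}=\bigoplus_{|\alpha|=a}\bigl(S/(f)\bigr)\,f_1^{-\alpha_1-1}\cdots f_r^{-\alpha_r-1},
\qquad \partial^{[\alpha]}F_a\subset F_{a+|\alpha|}.
\end{equation}
We write $\Lambda(a,\nu)$ for the homogeneous part of degree $-\nu$ of $F_a$. It is a free $\V$-module of finite rank.

Choose a homogeneous $\V$-basis of $\Lambda$ adapted to the filtration. For $\epsilon\ge0$, let $\|\cdot\|_\epsilon$ be the norm on $\Lambda\otimes K$ for which this basis is orthogonal and the basis vectors in $F_a\setminus F_{a-1}$ have norm $p^{\epsilon a}$. This norm does not depend on the basis, and multiplication by $x^\alpha$ does not increase it. Let $M^\epsilon$ be the completion.

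The complex $\cM=\mathbb R\Gamma^\dagger_Z(\mathcal O)[r]$ lies in $\Hol(E)$, and its module of sections is
$$M=\bigcup_{\epsilon>0}M^\epsilon .$$
Indeed, $\mathbb R\Gamma^\dagger_Z(\mathcal O)$ is computed by the \v Cech complex of functions with overconvergent poles along the $f_l$ (see \cite[\S4]{Be1} and \cite[\S2.2]{Ca1}). Extend $f$ to a homogeneous system of parameters modulo $p$. Then $S$ is finite and free over the polynomial ring generated by these parameters, so the terms of the complex consist of Laurent series in the $f_l$. The complex splits according to the signs of the exponents of the $f_l$. Only the part where all of them are negative is not acyclic, and this part is $M$.

Let $y$ be a linear form over $\V$ whose reduction is a nonzerodivisor modulo $(f)$, and denote with a prime the objects attached to the hyperplane $y=0$. Taking $y$ as one of the parameters, we see that $M'=M/yM$ and that the restriction $M\to M'$ does not increase the norms. By \eqref{gr}, we have an exact sequence of free $\V$-modules
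\begin{equation}\label{res}
0\longrightarrow\Lambda(a,\nu+1)\stackrel{y}{\longrightarrow}\Lambda(a,\nu)\longrightarrow\Lambda'(a,\nu)\longrightarrow0 .
\end{equation}

\begin{lemma}\label{closed}
Let $A$ be a $D^\dagger$-submodule of $M$ and let $\epsilon>0$. Then $A\cap M^\epsilon$ is closed in $M^\epsilon$ and contains the homogeneous components of its elements.
\end{lemma}

\begin{proof}
We use the argument of Grothendieck's factorization theorem. Fix finitely many generators of $M$, and let $M_{(l)}$ be the $D_l$-module that they generate. Since $D_l$ is a noetherian Banach algebra, $M_{(l)}$ is a Banach space in which every $D_l$-submodule is closed. In particular $A\cap M_{(l)}$ is closed.

Both $M_{(l)}$ and $M^\epsilon$ embed continuously in $M^0$, so $M_{(l)}\cap M^\epsilon$ is a Banach space for the maximum of the two norms. These spaces cover $M^\epsilon$. By Baire's theorem and the open mapping theorem, one of them is equal to $M^\epsilon$, with an equivalent norm. Thus $M^\epsilon$ embeds continuously in some $M_{(l)}$, and the first assertion follows.

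Let $\theta=\sum x_l\partial_l$ and $e\in\mathbb Z$. The polynomial
$$P_u(z)=\binom{u+z}{u}\binom{u-z}{u}$$
is integer-valued, equals $1$ at $z=0$ and vanishes at the integers with $0<|z|\le u$. Hence, for $h\in M^\epsilon$, the elements $P_u(\theta-e)h$ converge to the component of degree $e$ of $h$ as $u\to\infty$.
\end{proof}

\begin{lemma}\label{rank}
Suppose that $i=j+r$ with $j\ge1$. Let $\eta\ge0$ and $a=\nu+\lfloor\eta\nu\rfloor$. Then $i!\,\nu^{-i}\rank\Lambda(a,\nu)$ has a limit as $\nu\to\infty$. This limit is continuous in $\eta$ and equals $\beta_j$ at $\eta=0$.
\end{lemma}

\begin{proof}
The Hilbert polynomial of $S/(f)$ has leading term $d\,z^j/j!$. By \eqref{gr}, the limit is
$$\frac{i!\,d}{j!}\int\bigl(d_1z_1+\dots+d_rz_r-1\bigr)_+^j\,dz,$$
where $z_+=\max(z,0)$ and the integral is over the simplex $z_l\ge0$, $\sum z_l\le1+\eta$. If $\eta=0$, the Hermite--Genocchi formula identifies this with $d$ times the divided difference of $z_+^{\,i}$ at the points $-1,t_1,\dots,t_r$. That divided difference is
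$$h_j(-1,t_1,\dots,t_r)-\frac{(-1)^i}{\prod_l(-1-t_l)}=h_j(-1,t_1,\dots,t_r)-\frac{(-1)^j}{d},$$
and we conclude by \eqref{beta}.
\end{proof}

\section{Restriction to a Hyperplane}\label{Restriction}

The next lemma plays the part of Green's theorem \cite{Gr}. Its proof is a double count of the kind used for Shearer's inequality. A bar denotes extension of scalars from $\V$ to $\bar k$.

\begin{lemma}\label{green}
Suppose that $S$ has $j+r+2$ variables. Let $g=j+2$ if $r=1$ and $g=j+1$ if $r\ge2$. Let $a\ge\nu\ge1$ and $e=a\delta+d_1+\dots+d_r-\nu$. For every subspace $V$ of $\bar\Lambda(a,\nu)$, there is a linear form $y$ over $\bar k$, which is a nonzerodivisor modulo $(f)$, such that the restriction of $V$ to $y=0$ has dimension at least
$$\frac{g}{e+g}\,\dim V .$$
\end{lemma}

\begin{proof}
Let $R=\bar S$ if $r=1$ and $R=\bar S/(f)$ if $r\ge2$. This is a Cohen--Macaulay ring of dimension $g+1$. Choose general linear forms $y_1,\dots,y_{e+g}$, so that any $g+1$ of them form a regular sequence in $R$. For a set $J$ of $g$ indices, let $(y_J)$ be the ideal generated by the corresponding forms.

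We claim that a form $h\in R$ of degree $\le e$ which lies in every $(y_J)$ is zero. We argue by induction on $e+g$, for any graded ring with such linear forms. The cases $g=0$ and $e<0$ are trivial. Let $y$ be the last linear form. The claim for $R/yR$ and $(e,g-1)$ shows that $h=yh'$. If $J$ does not contain the last index, then $y$ is a nonzerodivisor modulo $(y_J)$, so $h'\in(y_J)$. The claim for $(e-1,g)$ gives $h'=0$.

If $r=1$, the map $h\mapsto h/f_1^{a+1}$ identifies $R_e$ with $\bar\Lambda(a,\nu)$, compatibly with restriction to hyperplanes. We let $\rho_J$ be the reduction of $h$ modulo $(y_J)$.

If $r\ge2$, we let $\rho_J$ be the reduction modulo $(y_J)\bar\Lambda$. The quotient $\bar\Lambda/(y_J)\bar\Lambda$ is the local cohomology module of $\bar S/(y_J)$, and \eqref{gr} holds for it too. So if $\rho_J$ kills an element of $\bar\Lambda(a,\nu)$, then the coefficients of the leading term of this element lie in $(y_J)$. These coefficients have degree $\le e$.

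In both cases, the claim shows that the maps $\rho_J$ have no common kernel. Choose a basis of the dual of $V$ such that each basis element factors through some $\rho_J$. That element then factors through the restriction to $y_l=0$ for $g$ values of $l$. Hence the dimensions of the $e+g$ restrictions of $V$ add up to at least $g\dim V$.
\end{proof}

We shall need one hyperplane, over a finite field, which is suitable for infinitely many $\nu$ at once. It will be chosen at random, with the help of the following estimate.

\begin{lemma}\label{haar}
Let $\V'$ be an unramified extension of $\V$ whose residue field has $q'$ elements. Let $P\in\V[z_1,\dots,z_u]$ be nonzero modulo $p$. Then the mean of $v(P(z))$ over $z\in\V'^u$, for the Haar measure, is at most $u\deg P/(q'-1)$.
\end{lemma}

\begin{proof}
If $\xi\in\bar K$ is integral and $w\ge0$, the set of $z\in\V'$ with $v(z-\xi)>w$ has measure at most $q'^{\,-\lfloor w\rfloor-1}$. So the mean of $v(z-\xi)$ is at most $1/(q'-1)$. By factoring, we see that for a polynomial in one variable the mean valuation exceeds the least valuation of a coefficient by at most $\deg P/(q'-1)$. Now argue by induction on $u$, using a coefficient of $P$, as a polynomial in $z_u$, which is nonzero modulo $p$.
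\end{proof}

\section{An Inequality for Betti Numbers}\label{Inequality}

Let $\cM_X$ be the dual of $K_X[n]$, viewed on $\PP^N$. Up to a Tate twist, it is $\mathbb R\Gamma^\dagger_X(\mathcal O)[r]$. Let $E$ be the affine space of dimension $N+1$, with origin $o$, and let $\pi:E^*=E\setminus\{o\}\to\PP^N$ be the projection. Lift the equations of $X$ to forms $f_l$ over $\V$. Then, up to a twist, $\pi^*\cM_X[1]$ is the restriction to $E^*$ of the object $\cM$ of Section \ref{Dmod}. In particular $\cM_X\in\Hol(\PP^N)$.

No hypothesis on the singularities of $X$ is needed in this section.

\begin{theorem}\label{Betti}
Let $\cF$ be a subobject of $\cM_X$, and let $\mu_j$ be the dimension of the kernel of $L$ on $H^{n-j}(\PP^N,\cF)$. Then, for $1\le j\le n-1$,
$$\sum_{l=j}^{n-1}\frac{\mu_l}{\tau_j\tau_{j+1}\cdots\tau_{l-1}}\le\beta_j ,$$
where an empty product is equal to $1$.
\end{theorem}

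\begin{proof}
\emph{Step $1$. Passage to the cone.}
For a holonomic object $\cQ$ on a linear subspace of $E$, put $c^u(\cQ)=\dim H^u(o^!\cQ)$. Let $\cA_n\subset\cM$ be the largest subobject which restricts to $\pi^*\cF[1]$ on $E^*$. Then $\cQ_n=\cM/\cA_n$ has no nonzero subobject supported at $o$. Put $c_j=c^{n-j}(\cQ_n)$.

The complex $o^!\cM$ is concentrated in degree $n+1$, and $H^u(E,\cA_n)=0$ for $u\ge1$. Hence, for $1\le u\le n-1$,
$$c^u(\cQ_n)=c^{u+1}(\cA_n)=\dim H^{u+1}(E^*,\pi^*\cF).$$
By the Gysin sequence of $\pi$, the last space maps onto the kernel of $L$ on $H^u(\PP^N,\cF)$. So $\mu_j\le c_j$, and it is enough to prove the inequality for the numbers $c_j$.

\medskip
\emph{Step $2$. The induction hypothesis.}
Fix $\eta\in(0,1)$, and for $\nu\ge1$ put $a=\nu+\lfloor\eta\nu\rfloor$. Let $E_j$ be a linear subspace of $E$ of dimension $j+r+1$, defined over an unramified extension of $\V$, on which $f$ is a regular sequence modulo $p$. Denote by $\Lambda_j$, $\cM_j$, $M_j$ the corresponding objects. For a submodule $A\subset M_j$, let $\dist_\epsilon(\cdot,A)$ be the distance to $A\cap M_j^\epsilon$ in $M_j^\epsilon$. It does not increase when $\epsilon$ decreases.

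We say that $A$ \emph{attains} a real number $\sigma$ if there are $\epsilon,\lambda>0$ and, for infinitely many $\nu$, a direct summand $V_\nu$ of $\Lambda_j(a,\nu)$ such that
\begin{equation}\label{attain}
\rank V_\nu\ge\sigma\,\frac{\nu^{j+r}}{(j+r)!},\qquad
\dist_\epsilon(h,A)\le p^{-\lambda\nu}\quad\text{for all }h\in V_\nu .
\end{equation}
Define
$$\sigma_n=0,\qquad \sigma_j=\frac{\sigma_{j+1}}{(1+2\eta)\tau_j}+c_j-2\eta .$$
By descending induction on $j\ge1$, we shall construct $E_j$ and a subobject $\cA_j\subset\cM_j$, with quotient $\cQ_j$, such that:
\begin{enumerate}
\item[(a)] $c^0(\cQ_j)=0$, and $c^u(\cQ_j)=c^{u+n-j}(\cQ_n)$ for $u\ge1$;
\item[(b)] the module $A_j$ of sections of $\cA_j$ attains $\sigma_j$.
\end{enumerate}
This will prove the theorem. Indeed, (b) and Lemma \ref{rank} bound $\sigma_j$ by a quantity which tends to $\beta_j$ as $\eta\to0$.

For $j=n$ we take $E_n=E$ and $V_\nu=0$. Suppose that the construction has been made for $j+1$, with data $\epsilon,\lambda,V_\nu$. Put $i=j+r$.

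\medskip
\emph{Step $3$. Choice of a hyperplane.}
Consider the zero scheme of $f$ in $E_{j+1}$ and the supports of the simple constituents of $\cQ_{j+1}$. On each of their geometric irreducible components other than $\{o\}$, choose a point different from $o$. Call a linear form $y_z=\sum z_lx_l$ on $E_{j+1}$, with integral coefficients, \emph{admissible} if its reduction vanishes at none of these points. The reduction is then a nonzerodivisor modulo $(f)$.

In Lemma \ref{green} we have $e\le(1+2\eta)(\delta-1)\nu+O(1)$ and $\tau_j=(\delta-1)(i+1)/g$. So $\bar V_\nu$ has a restriction to a hyperplane of dimension
$$R_\nu\ge\Bigl(\frac{\sigma_{j+1}}{(1+2\eta)\tau_j}-o(1)\Bigr)\frac{\nu^i}{i!}.$$
Consider the map
$$V_\nu\oplus\Lambda_{j+1}(a,\nu+1)\longrightarrow\Lambda_{j+1}(a,\nu),\qquad (h,h')\longmapsto h+y_zh'.$$
By \eqref{res}, it has a minor $P_\nu(z)$ of size $R_\nu+\rank\Lambda_{j+1}(a,\nu+1)$ which is a nonzero polynomial modulo $p$. Its degree in $z$ is at most $\rank\Lambda_{j+1}(a,\nu+1)=O(\nu^{i+1})$.

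Take an unramified extension $\V'$ whose residue field is large enough, independently of $\nu$. By Lemma \ref{haar} and Markov's inequality, the set of $z\in\V'^{\,i+2}$ such that $y_z$ is admissible and
$$v(P_\nu(z))\le\frac{\lambda\eta}{4}\,\frac{\nu^{i+1}}{i!}$$
has measure at least $1/2$. Hence some $z$ belongs to infinitely many of these sets. We fix such a $z$, keep only the corresponding $\nu$, and extend scalars to $\V'$. Let $E_j$ be the hyperplane $y_z=0$, and let $A'\subset M_j$ be the image of $A_{j+1}$.

By \eqref{res}, the valuations of the first $R_\nu$ elementary divisors of $V_\nu\to\Lambda_j(a,\nu)$ add up to at most $v(P_\nu(z))$. So at most $\eta\nu^i/(2\,i!)$ of them exceed $\lambda\nu/2$. The others give a direct summand $V'_\nu$ of $\Lambda_j(a,\nu)$ such that $p^{\lfloor\lambda\nu/2\rfloor}V'_\nu$ lies in the image of $V_\nu$. Restriction does not increase norms, so the elements of $V'_\nu$ are within $p^{-\lambda\nu/2}$ of $A'$. Therefore
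\begin{equation}\label{half}
A'\ \text{ attains }\ \frac{\sigma_{j+1}}{(1+2\eta)\tau_j}-\eta .
\end{equation}

\medskip
\emph{Step $4$. The new quotient.}
Let $\iota:E_j\to E_{j+1}$ be the inclusion. Since $y_z$ is admissible and $c^0(\cQ_{j+1})=0$, no nonzero subobject of $\cQ_{j+1}$ is supported on $E_j$. Thus $\cQ'=\iota^!\cQ_{j+1}[1]$ lies in $\Hol(E_j)$. It is a quotient of $\cM_j$, its module of sections is $M_j/A'$, and $c^u(\cQ')=c^{u+1}(\cQ_{j+1})$. In particular $c^0(\cQ')=c_j$.

Let $\cQ_j$ be the quotient of $\cQ'$ by its largest subobject supported at $o$, and let $\cA_j$ be the kernel of $\cM_j\to\cQ_j$. This does not change $c^u$ for $u\ge1$, so (a) holds.

By (D), the elements of $M_j/A'$ killed by the coordinates $x_0,\dots,x_i$ of $E_j$ form a space of dimension $c_j$, contained in $A_j/A'$. Lift a basis of it to elements $\omega_1,\dots,\omega_{c_j}$ of $A_j$. For each of them,
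$$(\theta+i+1)\omega=\sum_l\partial_lx_l\,\omega\in A'.$$
By Lemma \ref{closed}, the components of $\omega$ of degree $\ne-(i+1)$ lie in $A'$, and so does their sum. We may therefore assume that the $\omega_u$ are homogeneous of degree $-(i+1)$. After scaling, we may also assume that $\|\omega_u\|_{\epsilon_0}\le1$ for some $\epsilon_0>0$. For $|\alpha|=|\alpha'|$, the commutation relations give
\begin{equation}\label{delta}
x^{\alpha'}\partial^{[\alpha]}\omega_u\equiv
\begin{cases}\pm\,\omega_u&\text{if }\alpha=\alpha',\\ 0&\text{otherwise}\end{cases}
\pmod{A'}.
\end{equation}

\medskip
\emph{Step $5$. Enlarging the lattice.}
Expand $\omega_u$ in the basis of $\Lambda_j$, and let $\omega_u^\nu$ be the sum of the terms which lie in $F_{\lfloor\eta\nu\rfloor}$. For each of the $\binom{\nu-1}{i}$ multi-indices $\alpha$ with $|\alpha|=\nu-i-1$, put
$$h_{\alpha,u}=\partial^{[\alpha]}\omega_u^\nu\in\Lambda_j(a,\nu).$$
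If $\epsilon(1+\eta)\le\epsilon_0\eta/2$, then \eqref{gr} gives
$$\|\partial^{[\alpha]}\omega_u-h_{\alpha,u}\|_\epsilon\le\sup_{l>\eta\nu}p^{-\epsilon_0l+\epsilon(l+\nu)}\le p^{-\epsilon_0\eta\nu/2}.$$
We now choose a smaller $\lambda$, and then a smaller $\epsilon\le\lambda/8$, so that
\begin{equation}\label{close}
\|\partial^{[\alpha]}\omega_u-h_{\alpha,u}\|_\epsilon\le p^{-\lambda\nu},\qquad
\dist_\epsilon(h',A')\le p^{-\lambda\nu}\quad(h'\in V'_\nu).
\end{equation}
Since $A'\cap M_j^\epsilon$ is closed, there is a constant $\kappa_0>0$ such that
$$\dist_\epsilon\Bigl(\sum_u\xi_u\omega_u,A'\Bigr)\ge\kappa_0\max_u|\xi_u|$$
for all scalars $\xi_u$.

Let $h=h'+\sum\xi_{\alpha,u}h_{\alpha,u}$, where $h'\in V'_\nu$ and the $\xi_{\alpha,u}$ are integral, and suppose that $(h',\xi)$ is not divisible by $p$. We claim that $\|h\|_0>p^{-\lambda\nu/2}$ if $\nu$ is large. Suppose not. Since $a\le2\nu$, we have $\|h\|_\epsilon\le p^{-\lambda\nu/4}$, and \eqref{close} gives
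$$\dist_\epsilon\Bigl(\sum\xi_{\alpha,u}\partial^{[\alpha]}\omega_u,A'\Bigr)\le p^{-\lambda\nu/4}.$$
Multiplying by each $x^\alpha$ and using \eqref{delta}, we get $|\xi_{\alpha,u}|\le\kappa_0^{-1}p^{-\lambda\nu/4}<1$ for all $\alpha$ and $u$. So $h'$ is not divisible by $p$ in the direct summand $V'_\nu$, and $\|h\|_0=1$. This contradiction proves the claim.

It follows that $V'_\nu$ and the $h_{\alpha,u}$ span a lattice of rank
$$\rank V'_\nu+c_j\binom{\nu-1}{i},$$
whose elementary divisors in $\Lambda_j(a,\nu)$ have valuation $<\lambda\nu/2$. Now $A_j$ contains $A'$ and all the $\partial^{[\alpha]}\omega_u$. So, by \eqref{close}, the elements of the saturation of this lattice are within $p^{-\lambda\nu/2}$ of $A_j$. Together with \eqref{half}, this shows that $A_j$ attains $\sigma_j$, which is (b).
\end{proof}

Taking $r=1$, $j=1$ and for $\cF$ the intersection complex, we obtain \eqref{LYM}.

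\section{Weights and the Trace Formula}\label{Weights}

From now on $\dim\sing X\le s$, and we write $T=\sqrt q$. We apply Theorem \ref{Betti} to each step of the weight filtration of $\cM_X$.

\begin{proposition}\label{trace}
There are integers $\mu_{j,w}\ge0$, indexed by integers $j\ge m$ and $w\ge0$ and almost all zero, with the following properties.
\begin{enumerate}
\item[(i)] $\mu_{m,0}\le b'_m$, and $\mu_{m,w}=0$ for $w\ge1$.
\item[(ii)] $\sum_{l\ge j}\mu_{l,w}/(\tau_j\cdots\tau_{l-1})\le\beta_j$ for all $j\ge m$ and $w\ge0$.
\item[(iii)] $|\Delta(X)|\le\dfrac{q^{n+1}}{q-1}\displaystyle\sum_{j,w}\mu_{j,w}\,T^{-j-w}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The complement of $X$ is covered by $r$ affine open sets, so $H^u(X)=H^u(\PP^N)$ for $u<n$, as in \cite[Prop.~3.2]{GL}. Replacing $X$ by the cone over it increases $n$ and $s$ by one, and changes neither $m$ nor $\Delta(X)/q^n$. The cone minus its vertex is a line bundle over $X$, so the cohomology is shifted by two degrees. We may therefore assume that $s\ge0$ and that $H^u(X)=H^u(\PP^N)$ for $u\le n$.

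The object $\cM_X$ has weights $\ge-n$, and it is pure of weight $-n$ outside $\sing X$. Let $W_w$ be its largest subobject of weights $\le w-n$, and let $G_w$ be the quotient of $W_w$ which is pure of weight $w-n$. Then $G_0=W_0$, and $\cM_X/W_0$ is supported on $\sing X$. We omit $\PP^N$ and the Tate twists from the notation.

Let $U_w^u$ be the image of $H^u(W_w)$ in $H^u(G_w)$. By (B), it is isomorphic, compatibly with $L$, to the part of $H^u(W_w)$ of weight $u+w-n$. This part maps onto the part of $H^u(\cM_X)$ of the same weight, since $H^u(\cM_X/W_w)$ has larger weights. For $0\le j\le n-1$, put
$$\mu_{j,w}=\dim\ker\bigl(L:U_w^{n-j}\to U_w^{n-j+2}\bigr),$$
and put $\mu_{j,w}=0$ for $j\ge n$. Theorem \ref{Betti}, applied to $W_w$, gives (ii).

If $w>0$ and $j\le m$, then $n-j>s$, so $H^{n-j}(G_w)=0$ and $\mu_{j,w}=0$. For the same reason, $H^{j-n}(G_0)=H^{j-n}(\cM_X)$ for $j\le m$. The latter space is dual to $H^{2n-j}(X)$, which is therefore pure of weight $2n-j$.

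As $H^u(X)$ always has weights $\le u$, it follows that for $j\le m$ the dimension of $H^{2n-j}(X)$ is the number of reciprocal zeros and poles of weight $2n-j$ of the zeta function of $X$. This number can be estimated by $\ell$-adic cohomology. By \cite[Prop.~3.3]{GL} and \cite{De2}, it is the same as for $\PP^n$ if $j<m$, and exceeds that value by at most $b'_m$ if $j=m$. By (C),
$$\mu_{j,0}=\dim H^{j-n}(G_0)-\dim H^{j-n-2}(G_0).$$
Hence $\mu_{0,0}=1$, $\mu_{j,0}=0$ for $0<j<m$, and $\mu_{m,0}\le b'_m$. This proves (i).

Let $u\ge1$. By (C), the map $L^u$ embeds $U_w^{-u}$ in $U_w^u$. So the part of $H^{n+u}(X)$ of weight $n+u-w$ has dimension at most
$$\dim U_w^{-u}\le\dim U_w^{u}\le\sum_{l\ge0}\mu_{n-u-2l,\,w},$$
where terms with a negative first index are zero. The term $\mu_{0,0}$ occurs exactly when $n+u$ is even. It then accounts for the power of the hyperplane class, whose contribution to the trace formula is a term of $\pi_n$. Only integral weights contribute to the zeta function, by \cite{De2}. The trace formula therefore gives
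$$|\Delta(X)|\le\sum_{w\ge0}\sum_{j\ge m}\sum_{l\ge0}\mu_{j,w}\,T^{2n-j-2l-w},$$
which is (iii).
\end{proof}

\section{Number of Points of Complete Intersections}\label{Points}

The numbers $\gamma_j$ and $\tau_j$ are those of Section \ref{Numerics}. They depend only on $j$ and on the multidegree.

\begin{theorem}\label{Main}
Let $X$ be a complete intersection of dimension $n$ and codimension $r$ over $\mathbb F_q$, with $\dim\sing X\le s\le n-2$, and let $m=n-s-1$.
\begin{enumerate}
\item[(i)] If $d_1=\dots=d_r$, or if $q\ge\tau_m^2$, then
$$|\Delta(X)|\le b'_m\,q^{n-m/2}+\bigl(2\tau_m\gamma_{m-1}+9\gamma_m\bigr)q^{n-(m+1)/2}.$$
If the degrees are equal, the second coefficient is at most $12B_m$.
\item[(ii)] For every multidegree and every $q$,
$$|\Delta(X)|\le\Bigl(1+\frac6{\delta-1}\Bigr)B_m\,q^{n-m/2}.$$
\item[(iii)] For every multidegree and every $q$,
$$|\Delta(X)|\le7\bigl(1+\min(m,r)\bigr)\gamma_m\,q^{n-m/2}.$$
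\end{enumerate}
\end{theorem}

\begin{proof}
Put $\tau=\tau_m$ and
$$\Theta=\frac{|\Delta(X)|}{q^{n-m/2}},\qquad \kappa(T)=\frac{T^2}{T^2-1}\cdot\frac{T}{T-1}.$$
The function $\kappa$ is decreasing, $\kappa(\sqrt2)<7$, and $\kappa(T)\le1+4/T$ for $T\ge2$. Note also that $T/(q-1)\le\sqrt2$.

The elementary bound $|X(k)|\le d\pi_n$ of \cite[Prop.~12.1]{GL} gives, for every $q$,
\begin{equation}\label{triv}
\Theta\le\frac q{q-1}(d-1)T^m\le(d-1)(T+\sqrt2)\,T^{m-1}.
\end{equation}
If $T\ge\tau$, then Proposition \ref{trace}(ii) with $j=m$ gives
\begin{equation}\label{budget}
\sum_{j\ge m}\mu_{j,w}T^{m-j}\le\mu_{m,w}+\frac\tau T(\beta_m-\mu_{m,w})\le\beta_m ,
\end{equation}
because $\tau_j\le\tau$ for $j\ge m$. The middle expression is nondecreasing in $\mu_{m,w}$. Summing over $w$, and using parts (i) and (iii) of the same proposition, we obtain for $T\ge\tau$ both $\Theta\le\kappa(T)\beta_m$ and
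$$\Theta\le\frac q{q-1}\Bigl(b'_m+\frac{\tau b'_{m-1}}T+\frac{\tau\beta_m}{T(T-1)}\Bigr).$$
The last inequality implies that
\begin{equation}\label{fine}
\Theta\le b'_m+\frac1T\Bigl(\frac{T}{q-1}\,b'_m+\frac q{q-1}\,\tau b'_{m-1}+\kappa(T)\beta_m\Bigr).
\end{equation}

(i) If $T\ge\tau$, apply \eqref{fine} and Lemma \ref{num}(i). If $T<\tau$ and the degrees are equal, then $dT^m\le B_m=\gamma_m$ by Lemma \ref{num}(ii). Hence \eqref{triv} gives
$$\Theta\le\gamma_m+\frac{\gamma_m}{q-1}\le b'_m+2\gamma_{m-1}+\frac{\sqrt2\,\gamma_m}{T}\le b'_m+\frac{2\tau\gamma_{m-1}+\sqrt2\,\gamma_m}{T}.$$
The bound $12B_m$ follows from Lemma \ref{num}(ii).

(ii) If $T\ge\tau$, then $\Theta\le\kappa(T)B_m$. Here $\kappa(T)\le7$ if $\delta=2$, and $\kappa(T)\le1+4/(\delta-1)$ if $\delta\ge3$. If $T<\tau$, then \eqref{triv} gives
$$\Theta\le\Bigl(1+\frac{\sqrt2}\tau\Bigr)d\tau^m\le\Bigl(1+\frac{\sqrt2}{\delta-1}\Bigr)B_m .$$

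(iii) Let $\rho$ be as in Lemma \ref{num}. If $T<(1+1/m)\rho$, then $dT^m<3\gamma_m$, and \eqref{triv} gives $\Theta\le6\gamma_m$.

Suppose that $T\ge(1+1/m)\rho$. Fix $w$, and let $\sigma_j$ be the sum in Proposition \ref{trace}(ii). Then $\sigma_j\le\gamma_j$ and $\mu_{j,w}=\sigma_j-\sigma_{j+1}/\tau_j$. Since $T\ge\delta-1$, we have $1-T/\tau_j\le r/(m+r+1)$ for $j\ge m$. By Lemma \ref{num}(iii),
\begin{align*}
\sum_{j\ge m}\mu_{j,w}T^{m-j}
&=\sigma_m+\sum_{j\ge m}\sigma_{j+1}T^{m-j-1}\Bigl(1-\frac T{\tau_j}\Bigr)\\
&\le\gamma_m\Bigl(1+\frac r{m+r+1}\sum_{l\ge1}\Bigl(\frac m{m+1}\Bigr)^l\Bigr)
\le\bigl(1+\min(m,r)\bigr)\gamma_m .
\end{align*}
Summing over $w$ in Proposition \ref{trace}(iii) multiplies this bound by $\kappa(T)\le7$.
\end{proof}

\begin{corollary}\label{Hyp}
If $X$ is a hypersurface of degree $d\ge3$ which is regular in codimension $m$, where $1\le m\le n$, then for every $q$
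$$|\Delta(X)|\le b'_m\,q^{n-m/2}+5(d-1)^{m+1}q^{n-(m+1)/2}$$
and
$$|\Delta(X)|\le(d+2)(d-1)^m\,q^{n-m/2}.$$
\end{corollary}

\begin{proof}
Put $t=d-1$. Then $\tau=t$, $\beta_m=t^{m+1}$ and $b'_{m-1}\le t^m$.

Suppose that $T>t$, so that $q\ge5$. The expression in parentheses in \eqref{fine} is at most $(\frac23+\frac43+\frac83)t^{m+1}$, which gives the first inequality. Moreover $t\kappa(T)\le t+3$, as one checks using $T\ge t$ if $t\ge3$ and $T\ge\sqrt5$ if $t=2$. This gives the second.

Suppose that $T\le t$. Then \eqref{triv} gives $\Theta\le(t+\sqrt2)t^m$, and also
$$\Theta\le t^{m+1}+\frac{t^{m+1}}{q-1}\le b'_m+t^m+\frac{\sqrt2\,t^{m+1}}T\le b'_m+\frac{(1+\sqrt2)\,t^{m+1}}T .\qedhere$$
\end{proof}

\begin{remark}
In the range not covered by Theorem \ref{Main}(i) we have $T<\tau_m$. There, part (iii) gives \eqref{GL} with $C=7(1+\min(m,r))\tau_m\gamma_m$. So in all cases $C$ depends only on $m$ and on the multidegree. The value $s=n-1$, which is allowed in \cite{GL}, corresponds to $m=0$. In that case \eqref{GL} holds with $C=\sqrt2\,(d-1)$, by the first inequality in \eqref{triv}.
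\end{remark}

\section{Examples and an Open Question}\label{Examples}

\begin{example}[Cones]
Let $Y$ be a nonsingular complete intersection of dimension $m$, and let $X$ be the cone over $Y$ with a vertex of dimension $s$. Then $\Delta(X)=q^{s+1}\Delta(Y)$. The $b'_m$ eigenvalues of Frobenius on the primitive cohomology of $Y$ have absolute value $q^{m/2}$, and suitable powers of them all have arguments close to $0$. So, over suitable extensions of $k$, the ratio $|\Delta(X)|/q^{n-m/2}$ is arbitrarily close to $b'_m$.

Hence no bound of the form $|\Delta(X)|\le cq^{n-m/2}$ holds for all fields with $c<b'_m$, and $b'_m\ge(1-\frac2{\delta-1})\gamma_m$. For equal degrees, the least valid constant is therefore $(1+O(1/\delta))B_m$, with an absolute implied constant. For hypersurfaces of degree $d\ge3$ it lies between $(d-2)(d-1)^m$ and $(d+2)(d-1)^m$. For unequal degrees with $\delta\ge4$, Theorem \ref{Main}(iii) determines it only up to a factor $O(\min(m,r))$.
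\end{example}

\begin{example}[Hermitian varieties]\label{Herm}
Let $q=t^2$ and $d=t+1$, and let $m$ be odd. The Hermitian hypersurface $Y$ in $\PP^{m+2}$ has $(t^{m+3}-1)(t^{m+2}+1)/(t^2-1)$ points, and $b'_m=t(t^{m+1}-1)/(t+1)$. Hence $Y$, and every cone $X$ over $Y$, satisfy
$$\Delta(X)=(b'_m+1)\,q^{n-m/2}.$$
These varieties are regular in codimension $m$. So \eqref{GL} is false with $C=0$, and even with any $C<d-1$.
\end{example}

\begin{remark}
The secondary term can be deleted unless the Betti number in degree $2n-m$ is nearly maximal. Let $q\ge4\tau_m^2$, and let $C$ be the second coefficient in Theorem \ref{Main}(i). If we keep the actual value of $\mu_{m,0}$ in \eqref{budget}, the same proof gives
$$\Theta\le b'_m+\frac CT-\frac12(b'_m-\mu_{m,0}).$$
Thus $|\Delta(X)|\le b'_mq^{n-m/2}$ as soon as $\mu_{m,0}\le b'_m-2C/\sqrt q$.
\end{remark}

For hypersurfaces and odd $m$, a gap remains between the lower bound $d-1$ and the upper bound $5(d-1)^{m+1}$ for $C$. We have not been able to decide whether Example \ref{Herm} is the worst case.

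\begin{question}
Does every hypersurface over $\mathbb F_q$ of dimension $n$ which is regular in codimension $m\ge1$ satisfy $|\Delta(X)|\le(b'_m+1)\,q^{n-m/2}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ab} T. Abe, \emph{Langlands correspondence for isocrystals and the existence of crystalline companions for curves}, J. Amer. Math. Soc. \textbf{31} (2018), 921--1057.

\bibitem{AC} T. Abe and D. Caro, \emph{Theory of weights in $p$-adic cohomology}, Amer. J. Math. \textbf{140} (2018), 879--975.

\bibitem{Bn} I. N. Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. \textbf{6} (1972), 273--285.

\bibitem{Be1} P. Berthelot, \emph{$\mathcal D$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau fini}, Ann. Sci. \'Ecole Norm. Sup. \textbf{29} (1996), 185--272.

\bibitem{Be2} P. Berthelot, \emph{Introduction \`a la th\'eorie arithm\'etique des $\mathcal D$-modules}, Ast\'erisque \textbf{279} (2002), 1--80.

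\bibitem{CMP} A. Cafure, G. Matera and M. Privitelli, \emph{Polar varieties, Bertini's theorems and number of points of singular complete intersections over a finite field}, Finite Fields Appl. \textbf{31} (2015), 42--83.

\bibitem{Ca1} D. Caro, \emph{$\mathcal D$-modules arithm\'etiques surcoh\'erents. Application aux fonctions $L$}, Ann. Inst. Fourier \textbf{54} (2004), 1943--1996.

\bibitem{Ca2} D. Caro, \emph{Hard Lefschetz theorem in $p$-adic cohomology}, Rend. Semin. Mat. Univ. Padova \textbf{136} (2016), 225--255.

\bibitem{CT} D. Caro and N. Tsuzuki, \emph{Overholonomicity of overconvergent $F$-isocrystals over smooth varieties}, Ann. of Math. \textbf{176} (2012), 747--813.

\bibitem{De1} P. Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem{De2} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

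\bibitem{GL} S. R. Ghorpade and G. Lachaud, \emph{\'Etale cohomology, Lefschetz theorems and number of points of singular varieties over finite fields}, Mosc. Math. J. \textbf{2} (2002), 589--631; revised version, arXiv:0808.2169.

\bibitem{Gr} M. Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, Lecture Notes in Math. \textbf{1389}, Springer, 1989, 76--86.

\bibitem{HL} M. Hase-Liu, \emph{Birch's theorem over function fields with quadratically many variables}, arXiv:2608.27285.

\bibitem{Hi} F. Hirzebruch, \emph{Topological Methods in Algebraic Geometry}, 3rd ed., Springer, 1966.

\bibitem{Ho} C. Hooley, \emph{On the number of points on a complete intersection over a finite field}, with an appendix by N. M. Katz, J. Number Theory \textbf{38} (1991), 338--358.

\bibitem{Ma} D. B. Massey, \emph{L\^e Cycles and Hypersurface Singularities}, Lecture Notes in Math. \textbf{1615}, Springer, 1995.

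\bibitem{MPP} G. Matera, M. P\'erez and M. Privitelli, \emph{Explicit estimates for the number of rational points of singular complete intersections over a finite field}, J. Number Theory \textbf{158} (2016), 54--72.

\bibitem{WZ} D. Wan and D. Zhang, \emph{Betti number bounds for varieties and exponential sums}, arXiv:2501.12623.

\end{thebibliography}

\end{document}
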